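\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\g}{\Gamma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cEL}{\mathcal{EL}}
\newcommand{\om}{\hat\omega}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\Cb}{C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Bounded fundamental classes as sums of ends}
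\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all linear relations among the bounded fundamental classes of infinite volume hyperbolic $3$-manifolds without cusps that are marked by a given finitely generated group, and we compute the pseudo-norm of every linear combination of them. Each degenerate end contributes a class that depends only on its marking, orientation and ending lamination, and the fundamental class is the sum of these contributions. A combination of inequivalent ends has pseudo-norm exactly $v_3$ times its largest coefficient in absolute value. The ends may be compressible and may have unbounded geometry. We also show that the bounded fundamental class determines a dense representation of any group up to conjugacy, and that a non-zero class determines the kernel of a representation of any finitely generated group, in both cases with separation constant $v_3$.
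\end{abstract}
\maketitle

\section{Introduction}

Free groups and surface groups have no ordinary cohomology in degree three, yet their bounded cohomology in that degree is infinite dimensional, and its pseudo-norm is not a norm \cite{Soma:nonBanach}. The basic source of classes is hyperbolic volume. A representation $\rho:G\to\G$ assigns to four elements of $G$ the signed volume of the geodesic tetrahedron spanned by the corresponding orbit points. This cocycle $\om_\rho$ is bounded by the volume $v_3$ of the regular ideal tetrahedron, and $[\om_\rho]\in\Hb^3_b(G;\bR)$ is called the \emph{bounded fundamental class} of $\rho$. We study the subspace spanned by these classes.

Let $\g$ be finitely generated, torsion free and non-abelian. Write $\cD(\g)$ for the set of discrete and faithful representations $\rho:\g\to\G$ without parabolics such that $M_\rho=\bH^3/\rho(\g)$ has infinite volume. Farre \cite[Theorems 1.1 and 1.2]{Farre:bdd} proved that if each of $\rho_1,\dots,\rho_n\in\cD(\g)$ has a degenerate end invariant that none of the others has, then
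\begin{equation}\label{farre}
\Big\|\sum a_i[\om_{\rho_i}]\Big\|_\infty\ge\epsilon\max|a_i|
\end{equation}
for some $\epsilon=\epsilon(\g)>0$, and he asked for the optimal constant. For a difference of two classes, Soma \cite{Soma:volume} showed that the optimal separating constant is $v_3$. For closed surface groups, Nakano and Soma \cite{NakanoSoma} recently extended this to the case where one of the two representations is arbitrary. As for relations, Farre \cite{Farre:relations} showed that singly degenerate surface groups with the same degenerate end have the same class. Assuming bounded geometry, he also showed that a doubly degenerate class is a sum of two singly degenerate classes.

We replace (\ref{farre}) by an equality that holds for every finite family in $\cD(\g)$. A degenerate end $e$ of $M_\rho$ determines an oriented closed surface $S_e$, a homomorphism $j_e:\pi_1(S_e)\to\g$ up to conjugacy, and an ending lamination $\lambda_e\subset S_e$. Call ends $e$ of $M_\rho$ and $e'$ of $M_{\rho'}$ \emph{equivalent} if some homeomorphism $h:S_e\to S_{e'}$ takes $\lambda_e$ to $\lambda_{e'}$ and $j_{e'}\circ h_*$ is conjugate to $j_e$. The \emph{sign} of the equivalence is the degree of $h$.

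\begin{theorem}\label{main}
To each degenerate end $e$ of each $M_\rho$ with $\rho\in\cD(\g)$ one can assign a class $[\om_e]\in\Hb^3_b(\g;\bR)$ so that the following hold.
\begin{enumerate}[(i)]
\item $[\om_\rho]=\sum_e[\om_e]$, the sum being over the degenerate ends of $M_\rho$. No two of these ends are equivalent.
\item If $e$ and $e'$ are equivalent with sign $s$, then $[\om_e]=s[\om_{e'}]$.
\item If $e_1,\dots,e_n$ are pairwise inequivalent, then for all $a_1,\dots,a_n\in\bR$,
\[\Big\|\sum_{i=1}^n a_i[\om_{e_i}]\Big\|_\infty=v_3\max_i|a_i|.\]
\end{enumerate}
\end{theorem}

The identities (i) and (ii) hold in bounded cohomology itself, and not only modulo classes of pseudo-norm zero. By (ii) and (iii), all equivalences between two given ends have the same sign. Let $\cE(\g)$ contain one end from each equivalence class. For $e\in\cE(\g)$, put $n_\rho(e)=s$ if $M_\rho$ has an end equivalent to $e$ with sign $s$, and $n_\rho(e)=0$ if it has no end equivalent to $e$.

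\begin{cor}\label{formula}
For all $\rho_1,\dots,\rho_n\in\cD(\g)$ and $a_1,\dots,a_n\in\bR$,
\[\Big\|\sum_{i=1}^n a_i[\om_{\rho_i}]\Big\|_\infty=v_3\max_{e\in\cE(\g)}\Big|\sum_{i=1}^n a_i\,n_{\rho_i}(e)\Big|,\]
and $\sum a_i[\om_{\rho_i}]=0$ in $\Hb^3_b(\g;\bR)$ if and only if the right side vanishes.
\end{cor}

In particular, (\ref{farre}) holds with the optimal constant $\epsilon=v_3$ for every $\g$ and every $n$. Two classes coming from $\cD(\g)$ are either equal or at distance exactly $v_3$ or $2v_3$. For surface groups we obtain the decomposition of \cite[Theorem 1.2]{Farre:relations} without the hypothesis of bounded geometry.

\begin{cor}\label{surfaces}
Let $S$ be a closed oriented surface of genus at least $2$. For $\lambda\in\cEL(S)$, let $\Psi(\lambda)$ be the class of a singly degenerate group without parabolics whose top end invariant is $\lambda$, and set $\Psi=0$ on Teichm\"uller space. If $\rho\in\cD(\pi_1(S))$ has end invariants $(\nu^-,\nu^+)$, then
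\[[\om_\rho]=\Psi(\nu^+)-\Psi(\nu^-).\]
The closed span of these classes in reduced bounded cohomology is isometric to $c_0(\cEL(S))$, with standard basis $\{\Psi(\lambda)/v_3\}$.
\end{cor}

We do not prove a version of Theorem \ref{main} for manifolds with cusps. Our second theorem does allow parabolics, and it deals with representations that are not discrete or not faithful.

\begin{theorem}\label{others}
Let $\rho_1,\dots,\rho_n$ be representations of a group $G$ in $\G$, and let $\alpha=\sum a_j[\om_{\rho_j}]$.
\begin{enumerate}[(i)]
\item If $\rho_1$ has dense image and is not conjugate in $\Isom(\bH^3)$ to any of $\rho_2,\dots,\rho_n$, then $\|\alpha\|_\infty\ge v_3|a_1|$.
\item Suppose that $G$ is finitely generated, every $\rho_j$ has discrete image, and $N=\ker\rho_1$ is not properly contained in any $\ker\rho_j$. Then
\[\|\alpha\|_\infty\ge\Big\|\sum_{\ker\rho_j=N}a_j[\om_{\rho_j}]\Big\|_\infty,\]
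where the right side is computed in $\Hb^3_b(G/N;\bR)$.
\end{enumerate}
\end{theorem}

Farre \cite{Farre:dense} obtained the bound in (i) assuming that there is a subgroup on which $\rho_1$ stays dense while the other representations do not. He left open whether the bounded fundamental class is a complete invariant of a dense representation. Part (i) shows that it is. The next statement extends \cite[Theorem 1.3]{Farre:bdd} and \cite[Theorem A]{NakanoSoma} to all finitely generated groups and removes their hypotheses on parabolics.

\begin{cor}\label{kernels}
Let $\rho,\rho'$ be representations of a finitely generated group in $\G$ with $[\om_\rho]\neq0$ and $\|[\om_\rho]-[\om_{\rho'}]\|_\infty<v_3$. Then $\ker\rho=\ker\rho'$. Moreover, either both images are discrete, or both are dense and $\rho,\rho'$ are conjugate in $\G$.
\end{cor}

The paper is organized as follows. In \S\ref{prelims} we fix notation and state the results on Kleinian groups that we quote. In \S\ref{below} we define $[\om_e]$ and compute its pseudo-norm by smearing. In \S\ref{CT} we show that the Cannon--Thurston laminations of inequivalent ends share no endpoint. We deduce in \S\ref{above} that one tetrahedron cannot carry definite volume far out in two inequivalent ends, which gives Theorem \ref{main}(iii). In \S\ref{relations} we prove Theorem \ref{main}(ii). As in \cite{Farre:relations}, we join two straightenings by a homotopy of bounded volume. Bounded geometry was used there to control geodesics and to construct volume preserving maps. Here geodesics are controlled by a compactness argument, and smearing shows that volume need not be preserved. Theorem \ref{others} and Corollary \ref{kernels} are proved in \S\ref{dense}.

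\section{Preliminaries}\label{prelims}

\subsection{Bounded cohomology}
Let $\Cb_k(\g)$ be the real vector space with basis $\g\backslash\g^{k+1}$, with the usual boundary operator and the $\ell^1$-norm. Its topological dual is the space of bounded invariant functions on $\g^{k+1}$, and the cohomology of the dual complex is $\Hb^\bullet_b(\g;\bR)$. The pseudo-norm of a class is the infimum of the supremum norms of its representatives. Pulling back by a homomorphism does not increase it. By the Hahn--Banach theorem, a bounded $3$-cocycle $c$ represents zero if
\begin{equation}\label{HB}
|c(z)|\le C\|\partial z\|_1\quad\text{for all }z\in\Cb_3(\g).
\end{equation}
Constants called $C$ may change from line to line.

\subsection{Weighted volume cocycles}
Fix $\rho\in\cD(\g)$, put $M=M_\rho$, and let $\g$ act on $\bH^3$ through $\rho$. Choose a base point $o$ in the convex hull of the limit set. For a tuple $y$ of points of $\bH^3$, let $\Delta(y)$ be the straight simplex with these vertices. When $y$ is a $4$-tuple, let $u(y)\in L^1(M)$ be the degree function of the projection of $\Delta(y)$ to $M$. Then $u$ is a $\g$-invariant cocycle with $\|u(y)\|_1\le v_3$. For $\varphi\in L^\infty(M)$, define
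\[\om_\varphi(\gamma_0,\dots,\gamma_3)=\int_M\varphi\cdot u(\gamma_0o,\dots,\gamma_3o).\]
The constant function $1$ gives $\om_\rho$. If $y\mapsto y'$ is induced by an equivariant self-map of $\bH^3$, then the prism operator gives
\begin{equation}\label{prism}
u(y')-u(y)=P(\partial y),
\end{equation}
where $P$ is an invariant $L^1(M)$-valued $2$-cochain of norm at most $3v_3$. In particular $[\om_\varphi]$ does not depend on $o$.

We will often use three facts about a hyperbolic triangle. Each side lies within distance $1$ of the union of the other two, each point lies within distance $1$ of a side, and the area is at most $\pi$ and at most the length of any side.

\subsection{Degenerate ends}
By Thurston's hyperbolization theorem, $\cD(\g)$ contains a convex cocompact representation, so $\g$ is word hyperbolic. By the Tameness Theorem \cite{Agol:tame,CG}, each of the finitely many ends $e$ of $M$ has a neighborhood $E\cong S_e\times[0,\infty)$. We orient $S_e=\partial E$ as the boundary of the complement of $E$, and write $\widetilde E$ for the full preimage of $E$ in $\bH^3$. All neighborhoods of $e$ are understood to differ from $E$ by a precompact set. The end is \emph{degenerate} if all its neighborhoods meet the convex core. In that case $\lambda_e$ is minimal and filling and lies in the Masur domain \cite{Bonahon,Canary}. We need the following facts.

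\begin{theorem}\label{ends}
Let $e,e'$ be degenerate ends of tame hyperbolic $3$-manifolds without cusps.
\begin{enumerate}[(i)]
\item There are simplicial hyperbolic surfaces $S_e\to E$, homotopic in $E$ to $\partial E$ and of area at most $2\pi|\chi(S_e)|$, that exit $e$.
\item If a homeomorphism $h:S_e\to S_{e'}$ takes $\lambda_e$ to $\lambda_{e'}$, then there is a bi-Lipschitz homeomorphism in the homotopy class of $h$ between suitable product neighborhoods of $e$ and $e'$.
\item If simple closed geodesics on $S_e$ converge to $\lambda_e$ in the Hausdorff topology, then their geodesic representatives in the $3$-manifold exit $e$.
\end{enumerate}
\end{theorem}

Part (i) is from \cite{Bonahon,Canary}. Part (ii) is the form of the Bi-Lipschitz Model Theorem \cite{Minsky,BCM} that we use; for compressible ends see \cite{Bowditch} and \cite[Appendix]{Mj}. For surface groups, (iii) is due to Thurston and Bonahon \cite{Thurston,Bonahon}. The general case follows by using (ii) to compare $e$ with an end of a surface group, since closed geodesics far out in an end are sent to uniform quasi-geodesics.

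We say that $\lambda_e$ is \emph{realized} in $M_{\rho'}$ if a pleated surface $S_e\to M_{\rho'}$ inducing $\rho'\circ j_e$ maps its leaves to geodesics.

\begin{theorem}[{Namazi--Souto \cite[Theorem 1.4]{NamaziSouto}}]\label{NS}
Let $\rho,\rho'\in\cD(\g)$ and let $e$ be a degenerate end of $M_\rho$. If $\lambda_e$ is not realized in $M_{\rho'}$, then $e$ is equivalent to a degenerate end of $M_{\rho'}$.
\end{theorem}

\subsection{Cannon--Thurston maps}
By Theorem \ref{NS}, $\lambda_e$ is realized in every convex cocompact $M_{\rho'}$. So the lifts of its leaves to $\partial\widetilde E$ define uniform quasi-geodesics in $\g$. Their ordered pairs of endpoints form a closed invariant subset $\Lambda_e$ of the space $\partial^2\g$ of pairs of distinct points of $\partial\g$. Equivalent ends give the same subset.

\begin{theorem}[Mj \cite{Mj}]\label{Mj}
For $\rho\in\cD(\g)$, the orbit map $\gamma\mapsto\gamma o$ extends to a continuous map $\iota:\g\cup\partial\g\to\bH^3\cup\partial\bH^3$. Two distinct points of $\partial\g$ have the same image if and only if they are joined by a finite chain of pairs from $\bigcup_e\Lambda_e$, where $e$ runs over the degenerate ends of $M_\rho$.
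\end{theorem}

\section{Bounding the norm from below}\label{below}

We first translate statements about $[\om_\varphi]$ into inequalities for \emph{test functions}, meaning compactly supported Lipschitz functions on $M$. This is a weighted version of the link between the bounded fundamental class and the Cheeger constant \cite{KimKim}.

\begin{lemma}\label{criterion}
If $|\int\varphi w|\le C\|\nabla w\|_1$ for all test functions $w$, then $[\om_\varphi]=0$.
\end{lemma}
\begin{proof}
For $z\in\Cb_3(\g)$, the degree function $u(z)$ has compact support. Its total variation is at most the area of the straightening of $\partial z$, and so at most $\pi\|\partial z\|_1$. Applying the hypothesis to smooth approximations of $u(z)$ gives (\ref{HB}).
\end{proof}

\begin{lemma}\label{compact}
For each compact $K\subset M$ there is a $C$ such that $\int_K|w|\le C\|\nabla w\|_1$ for all test functions $w$. Hence $[\om_\varphi]=0$ whenever $\varphi$ has compact support.
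\end{lemma}
\begin{proof}
The thin part of $M$ is a disjoint union of precompact tubes, so the thick part is connected and non-compact. Choose $r$ so that balls of radius $4r$ centered in the thick part embed. Take a maximal $r$-separated subset of the thick part, and join two of its points when they are less than $2r$ apart. The resulting graph is infinite, connected and locally finite, so it contains an injective ray $p_0,p_1,\dots$.

The balls $B_k=B(p_k,4r)$ have bounded overlap and leave every compact set, and $B_k\cap B_{k+1}\supset B(p_k,r)$. If $w_k$ is the mean of $w$ on $B_k$, the Poincar\'e inequality gives $|w_k-w_{k+1}|\le C\int_{B_k\cup B_{k+1}}|\nabla w|$. Since $w_k=0$ for large $k$, summing gives $|w_0|\le C\|\nabla w\|_1$. Now apply the Poincar\'e inequality on a smooth compact connected domain containing $K\cup B_0$.
\end{proof}

For a degenerate end $e$ with neighborhood $E$, define
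\[[\om_e]=[\om_{\one_E}].\]
By Lemma \ref{compact} this does not depend on $E$; compare the cut-off classes of \cite{Farre:relations}. Straight simplices with vertices in $\g o$ project into the convex core, so the other ends contribute nothing, and
\begin{equation}\label{sum}
[\om_\rho]=\sum_{e\text{ degenerate}}[\om_e].
\end{equation}

The next lemma goes in the opposite direction to Lemma \ref{criterion}. Its proof is Thurston's smearing construction \cite{Thurston}, which Soma applied to degenerate ends in \cite{Soma:tame}. What matters for us is that the error is a boundary term whose constant does not depend on the size of the simplex.

\begin{lemma}\label{smear}
If $[\om_\varphi]$ has a representative of norm at most $\kappa v_3$, then there is a $C$ such that for all test functions $w$,
\[\int\varphi w\le\kappa\|w\|_1+C\|\nabla w\|_1.\]
\end{lemma}
\begin{proof}
Let $Q=\rho(\g)\backslash\Isom(\bH^3)$, where orientation reversing isometries are included. Normalize the right invariant measure on $Q$ so that $g\mapsto gp$ pushes it to the volume of $M$ for one, hence every, $p\in\bH^3$. Integrating along the segment $[p,q]$ gives
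\begin{equation}\label{translate}
\int_Q|w(gp)-w(gq)|\,dg\le d(p,q)\|\nabla w\|_1.
\end{equation}
Let $y$ be the vertices of a compact, positively oriented, regular tetrahedron with center $x$ and volume $v$. Push the measure $\sgn(g)w(gx)\,dg$ forward by $g\mapsto gy$ to obtain a compactly supported signed measure $\mu$ on $\g\backslash(\bH^3)^4$. Its norm is at most $\|w\|_1$.

Let $r_i$ be the reflection in the $i$th face of $\Delta(y)$. Then $gy$ and $gr_iy$ have the same $i$th face and carry opposite signs. The distances $d(x,r_ix)$ are universally bounded, so (\ref{translate}) gives
\[\|\partial\mu\|\le\frac12\sum_i\int_Q|w(gx)-w(gr_ix)|\,dg\le C_0\|\nabla w\|_1\]
with $C_0$ universal. Next, we have
\begin{align*}
\int_M\varphi\,u(\mu)&=\int_{\Delta(y)}\int_Qw(gx)\varphi(gp)\,dg\,dp,\\
v\int_M\varphi w&=\int_{\Delta(y)}\int_Qw(gp)\varphi(gp)\,dg\,dp.
\end{align*}
By (\ref{translate}) these differ by at most $C_1\|\varphi\|_\infty\|\nabla w\|_1$, where $C_1<\infty$ is the integral of $d(x,\cdot)$ over a regular ideal tetrahedron centered at $x$.

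A Dirichlet domain defines an equivariant Borel map $\bH^3\to\g$ that takes bounded sets to finite sets. It pushes $\mu$ to a finite chain $z\in\Cb_3(\g)$ with $\|z\|_1\le\|w\|_1$ and $\|\partial z\|_1\le C_0\|\nabla w\|_1$. By (\ref{prism}), $\|u(z)-u(\mu)\|_1\le3v_3C_0\|\nabla w\|_1$. Write $\om_\varphi=c+\delta B$ with $\|c\|_\infty\le\kappa v_3$ and $B$ bounded. Evaluating on $z$, we find
\[v\int\varphi w\le\kappa v_3\|w\|_1+\big(C_0\|B\|_\infty+(C_1+3v_3C_0)\|\varphi\|_\infty\big)\|\nabla w\|_1.\]
Now let $v\to v_3$.
\end{proof}

\begin{prop}\label{oneend}
For every degenerate end $e$, we have $\|[\om_e]\|_\infty=v_3$.
\end{prop}
\begin{proof}
The pseudo-norm is at most $v_3$. If it were smaller, Lemma \ref{smear} would apply to $\varphi=\one_E$ with some $\kappa<1$. By approximation, every non-negative function of bounded variation with compact support in $E$ would then have integral at most $C/(1-\kappa)$ times its total variation.

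Let $u_k$ be the degree function of a homotopy in $E$ from $\partial E$ to the $k$th surface of Theorem \ref{ends}(i). The total variations of the $|u_k|$ are bounded. On any compact subset of the interior of $E$, we have $|u_k|=1$ for large $k$. Since $E$ has infinite volume, $\|u_k\|_1\to\infty$, a contradiction.
\end{proof}

\section{Ends and Cannon--Thurston laminations}\label{CT}

Fix $\rho\in\cD(\g)$ and let $L_\rho=\{(\xi,\eta)\in\partial^2\g:\iota\xi=\iota\eta\}$. We will divide $L_\rho$ among the ends of $M$ and then compare the pieces for different representations. For $\alpha,\beta\in\g\cup\partial\g$, let $[\alpha,\beta]$ denote any geodesic between them in a fixed Cayley graph. We say that a sequence or a ray in $\bH^3$ exits $e$ if its projection to $M$ does. The first lemma is a uniform version of the fact that points with several preimages under $\iota$ are not conical \cite{JKLO}.

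\begin{lemma}\label{exit}
Suppose that the geodesics $[\alpha_n,\beta_n]$ all meet a fixed ball in the Cayley graph. Let $x_n\in\bH^3$ lie within distance $2$ of both $[o,\iota\alpha_n]$ and $[o,\iota\beta_n]$, with $d(o,x_n)\to\infty$. Then, along a subsequence, $(\alpha_n,\beta_n)$ converges to a pair $(\xi,\eta)\in L_\rho$, and the sequence $x_n$ and the ray $[o,\iota\xi)$ exit one and the same end.
\end{lemma}
\begin{proof}
For each $D$ there is a $D'$ such that if $[\iota\alpha,\iota\beta]$ passes within $D$ of $\gamma o$, then $[\alpha,\beta]$ passes within $D'$ of $\gamma$. To see this, we may take $\gamma=1$. If a sequence of Cayley geodesics leaves every ball, then along a subsequence both endpoints converge to one boundary point. By continuity of $\iota$, the corresponding geodesics in $\bH^3$ leave every ball as well.

Let $K\subset M$ be compact, and suppose that $y\in[o,x_n]$ projects into $K$. Then $y$ is within a bounded distance of some $\gamma o$. By convexity, $y$ is within $2$ of both $[o,\iota\alpha_n]$ and $[o,\iota\beta_n]$. So $\gamma$ is within a bounded distance of both $[1,\alpha_n]$ and $[1,\beta_n]$. As $[\alpha_n,\beta_n]$ meets a fixed ball, hyperbolicity bounds the word length of $\gamma$. Thus there is a $T(K)$, independent of $n$, such that the part of $[o,x_n]$ beyond distance $T(K)$ from $o$ projects into $M\setminus K$.

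Pass to a subsequence so that $x_n\to z\in\partial\bH^3$ and $(\alpha_n,\beta_n)\to(\xi,\eta)$. Then $\iota\xi=\iota\eta=z$, so $\xi,\eta\in\partial\g$. They are distinct because the $[\alpha_n,\beta_n]$ meet a fixed ball. Let $K_0$ be a compact core whose complement is a union of product neighborhoods of the ends. Along a further subsequence, the parts of the segments $[o,x_n]$ beyond $T(K_0)$ all project into the same neighborhood. These segments converge to $[o,z)$, so by the previous paragraph both $x_n$ and $[o,z)$ exit the corresponding end.
\end{proof}

Applying the lemma to a constant sequence $(\xi,\eta)\in L_\rho$ shows that $[o,\iota\xi)$ exits some end. The ray lies in the convex hull, so that end is degenerate. This gives a partition
\[L_\rho=\bigsqcup_eL_e,\qquad L_e=\{(\xi,\eta)\in L_\rho:[o,\iota\xi)\text{ exits }e\}.\]
Each $L_e$ is symmetric, and it is $\g$-invariant because rays with a common endpoint are asymptotic. It is also closed in $\partial^2\g$: given a convergent sequence in $L_e$, choose $x_n$ on the $n$th ray so that $x_n$ exits $e$, and apply Lemma \ref{exit}.

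\begin{lemma}\label{leaves}
The set $L_e$ consists of the pairs of distinct points that are joined by a finite chain of pairs from $\Lambda_e$.
\end{lemma}
\begin{proof}
We first show that $\Lambda_e\subset L_e$. The leaves of $\lambda_e$ whose lifts have their endpoints in $L_e$ form a sublamination, so by minimality it is enough to find one such leaf. Being minimal, $\lambda_e$ is a Hausdorff limit of simple closed geodesics $c_n\subset S_e$. Choose lifts of the $c_n$ that converge to a lifted leaf. They define local quasi-geodesics in $\g$, with uniform constants, at scales tending to infinity. So they are eventually uniform quasi-geodesics, and their endpoints $(\alpha_n,\beta_n)$ converge to those of the leaf. The point $x_n$ of $[\iota\alpha_n,\iota\beta_n]$ nearest to $o$ is within $1$ of both $[o,\iota\alpha_n]$ and $[o,\iota\beta_n]$, and $x_n$ exits $e$ by Theorem \ref{ends}(iii). By Lemma \ref{exit}, the limiting pair is in $L_e$.

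All the points of a chain as in Theorem \ref{Mj} have the same image under $\iota$, so all of its pairs lie in a single $L_e$. The sets $L_e$ are disjoint and $\Lambda_e\subset L_e$, so the lemma follows.
\end{proof}

For two ends of the same manifold, the next statement is close to an argument of Jeon and Ohshika \cite[\S3]{JO}.

\begin{prop}\label{dichotomy}
Let $e$ and $e'$ be degenerate ends of $M_\rho$ and $M_{\rho'}$. If they are equivalent, then $L_e=L_{e'}$. If they are not, then no point of $\partial\g$ belongs both to a pair in $L_e$ and to a pair in $L_{e'}$.
\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{leaves}. For the second, suppose that $\xi$ is a common point. By Lemma \ref{leaves} there are pairs $(\xi,\eta)\in\Lambda_e$ and $(\xi,\eta')\in L_{e'}$. Let $\gamma_n\to\xi$ along $[\eta,\xi]$. Along a subsequence, $\gamma_n^{-1}(\xi,\eta)$ and $\gamma_n^{-1}(\xi,\eta')$ converge to the same point of $\partial^2\g$, which lies in $\Lambda_e\cap L_{e'}$.

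Thus the Cannon--Thurston map of $\rho'$ identifies the two endpoints of a lifted leaf of $\lambda_e$. An equivariant map cannot send this leaf to a geodesic, so $\lambda_e$ is not realized in $M_{\rho'}$. By Theorem \ref{NS}, $e$ is equivalent to an end $e''$ of $M_{\rho'}$. Then $L_{e''}\supset\Lambda_e$ meets $L_{e'}$, so $e''=e'$.
\end{proof}

Distinct degenerate ends of one manifold have disjoint non-empty sets $L_e$, so they are inequivalent. Together with (\ref{sum}), this proves Theorem \ref{main}(i).

\section{Bounding the norm from above}\label{above}

A \emph{center} of a triangle in $\bH^3$ is a point within distance $1$ of all three sides. We will see that the volume of a tetrahedron is concentrated near a center of any given face, and that a triangle cannot have centers far out in two inequivalent ends.

\begin{lemma}\label{concentration}
For each $\epsilon>0$ there is an $r$ such that every face of every straight tetrahedron $T$ has a center $b$ with $\vol(T\setminus B(b,2r))<\epsilon$.
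\end{lemma}
\begin{proof}
We may assume that $T$ is non-degenerate. Let $F$ be the face, and let $b$ be the foot of the altitude on a longest side. This cuts $F$ into two triangles with a right angle at $b$. Each lies in a triangle with the same right angle and two ideal vertices. So $b$ is a center, and $\area(F\setminus B(b,r))\le a(r)$ for a universal function $a(r)$ tending to $0$.

Regard $T$ as the cone on $F$ from the fourth vertex, and use polar coordinates at that vertex. Since $\sinh(D-s)\le e^{-s}\sinh D$, the part of the cone on $\Omega\subset F$ that is at least $s$ from $\Omega$, measured along the rays, has volume at most $\frac12e^{-2s}\area(\Omega)$. Use $s=0$ for $\Omega=F\setminus B(b,r)$ and $s=r$ for $\Omega=F\cap B(b,r)$. This gives $\vol(T\setminus B(b,2r))\le\frac12(a(r)+\pi e^{-2r})$.
\end{proof}

\begin{lemma}\label{triangles}
Inequivalent degenerate ends $e$ of $M_\rho$ and $e'$ of $M_{\rho'}$ have neighborhoods $E$ and $E'$ with the following property. There is no $\tau\in\g^3$ such that $\Delta(\rho(\tau)o)$ has a center in $\widetilde E$ and $\Delta(\rho'(\tau)o')$ has a center in $\widetilde E'$.
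\end{lemma}
\begin{proof}
Otherwise there are triples $(\gamma_n^0,\gamma_n^1,\gamma_n^2)$ with centers $x_n$ exiting $e$ and centers $x_n'$ exiting $e'$. Translate each triple so that the three sides of its Cayley triangle meet a fixed ball. Pass to a subsequence so that $\gamma_n^i\to\xi^i\in\g\cup\partial\g$ for each $i$.

The side $[\gamma_n^io,\gamma_n^jo]$ lies within $1$ of $[o,\gamma_n^io]\cup[o,\gamma_n^jo]$. Since $x_n$ is within $1$ of all three sides, it is within $2$ of $[o,\gamma_n^io]$ for at least two values of $i$. We may assume that these values do not depend on $n$. By Lemma \ref{exit}, $(\xi^i,\xi^j)\in L_e$ for some $i\ne j$. In the same way, $(\xi^k,\xi^l)\in L_{e'}$ for some $k\neq l$. The sets $\{i,j\}$ and $\{k,l\}$ have an element in common, which contradicts Proposition \ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Assume that $a_1=\max|a_i|=1$. Choose neighborhoods $E_i$ of the $e_i$ so that each pair satisfies Lemma \ref{triangles}. Given $\epsilon>0$, take $r$ from Lemma \ref{concentration}, and choose neighborhoods $E_i'\subset E_i$ at distance more than $2r$ from the complement of $E_i$.

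Let $\sigma\in\g^4$, and let $\tau$ be its first face. If $|\om_{\one_{E_i'}}(\sigma)|\ge\epsilon$, then the straightening of $\tau$ in the $i$th manifold has a center in $\widetilde E_i$. This can happen for at most one $i$. Hence
\[\Big\|\sum a_i\om_{\one_{E_i'}}\Big\|_\infty\le v_3+n\epsilon.\]
This cocycle represents $\sum a_i[\om_{e_i}]$, which therefore has pseudo-norm at most $v_3$.

For the reverse inequality, put $\beta=\sum_{i\ge2}a_i[\om_{e_i}]$. The upper bound applies equally to $[\om_{e_1}]-\beta$. By Proposition \ref{oneend},
\[2v_3=\|2[\om_{e_1}]\|_\infty\le\|[\om_{e_1}]+\beta\|_\infty+\|[\om_{e_1}]-\beta\|_\infty\le\|[\om_{e_1}]+\beta\|_\infty+v_3.\qedhere\]
\end{proof}

\section{Equivalent ends are cohomologous}\label{relations}

Let $e_1$ and $e_2$ be equivalent ends of $M_{\rho_1}$ and $M_{\rho_2}$. Conjugating $\rho_2$ by a reflection changes the sign of the equivalence and the sign of $[\om_{e_2}]$, so we assume that the sign is $+1$. Theorem \ref{ends}(ii) gives an orientation preserving $K$-bi-Lipschitz homeomorphism $f:E_1\to E_2$. We take the $E_i$ to miss the base points $o_i$. Since $f$ respects the homomorphisms to $\g$, it lifts to an equivariant homeomorphism $f:\widetilde E_1\to\widetilde E_2$. Let $J$ be the Jacobian of $f$, extended by zero outside $E_1$. We will prove that $[\om_{e_2}]=[\om_J]$, and then that $[\om_J]=[\om_{e_1}]$.

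The \emph{depth} of a point of $\bH^3$ is its distance from the complement of $\widetilde E_i$. The map $f$ changes depth by a factor of at most $K$, and $\g$ acts cocompactly on the points of $\widetilde E_i$ of depth at most any given number. Both $f$ and $f^{-1}$ have the following properties.
\begin{enumerate}[(F1)]
\item For each $r$ there is an $r'$ such that points at distance at most $r$ have images at distance at most $r'$.
\item Geodesic segments all of whose points are deep enough are sent to uniform quasi-geodesics.
\end{enumerate}
Property (F1) follows from the Lipschitz bound at depth greater than $r$, and from cocompactness at smaller depth. Property (F2) is the local-to-global principle for quasi-geodesics, since $f$ is a $K$-bi-Lipschitz embedding on large balls about deep points.

\subsection{Geodesics in a common end}
The two manifolds need not be quasi-isometric. Nevertheless, their geodesics make the same excursions into the common end, in the same direction.

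\begin{lemma}\label{fellow}
Let $V\subset\widetilde E_1$ be the preimage of a sufficiently small open neighborhood of $e_1$. There is an $R$ with the following property. Let $a,b\in\g$, let $(x^-,x^+)$ be a component of $[ao_1,bo_1]\cap V$, oriented from $ao_1$ to $bo_1$, and let $x\in[x^-,x^+]$. Then $fx$ is within $R$ of $[ao_2,bo_2]$, and
\begin{equation}\label{order}
d(ao_2,fx^-)+d(fx^-,fx)+d(fx,fx^+)\le d(ao_2,fx^+)+R.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{dichotomy}, $L=L_{\rho_2}\setminus L_{\rho_1}$ is a finite union of sets $L_e$. So it is closed and invariant, and the pairs $(\xi,\eta)\in L$ that are joined by a Cayley geodesic through $1$ form a compact set. For these pairs $\iota_1\xi\ne\iota_1\eta$, and so $[\iota_1\xi,\iota_1\eta]$ passes uniformly close to $o_1$. By equivariance, for every $(\xi,\eta)\in L$ the orbit map sends all vertices of $[\xi,\eta]$ uniformly close to $[\iota_1\xi,\iota_1\eta]$. Their images run from one end of this geodesic to the other in bounded steps. Hence the geodesic stays uniformly close to $\g o_1$. Take $V$ so small that $\overline V$ misses all these geodesics and (F2) applies in $\overline V$.

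Let $W=\g o_1\cup\partial V$, and extend $f$ by $f(\gamma o_1)=\gamma o_2$. We claim that there is an $R_0$ such that
\[d(fy,[fp,fq])\le R_0\quad\text{whenever }p,q\in W\text{ and }y\in[p,q]\cap\partial V.\]
If not, take a sequence of triples $p_n,q_n,y_n$ for which this distance tends to infinity, translated so that $y_n\to y\in\partial V$. Then $[fp_n,fq_n]$ leaves every compact set. Choose $\alpha_n,\beta_n\in\g$ so that $\alpha_n^{-1}p_n$ and $\beta_n^{-1}q_n$ lie in a fixed compact subset of $W$. Along a subsequence, $\alpha_n$ and $\beta_n$ converge to points $\xi,\eta\in\partial\g$ with $\iota_2\xi=\iota_2\eta$. Also $p_n\to\iota_1\xi$ and $q_n\to\iota_1\eta$. Since $[p_n,q_n]$ contains $y_n$, these two limits are distinct and $y\in[\iota_1\xi,\iota_1\eta]$. Thus $(\xi,\eta)\in L$, contrary to the choice of $V$. This proves the claim.

By the claim, $fx^-$ and $fx^+$ are within $R_0$ of $[ao_2,bo_2]$, and $fx^-$ is within $R_0$ of $[ao_2,fx^+]$. By (F2) and the Morse lemma, $fx$ is within a uniform distance $R_1$ of $[fx^-,fx^+]$. Both conclusions follow with $R=2R_0+2R_1$.
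\end{proof}

\subsection{A homotopy of bounded volume}
We regard Lipschitz chains in $\bH^3$ as currents. Let $g_0,\dots,g_k$ be $1$-Lipschitz self-maps of $\bH^3$ and let $Z$ be a chain. Map $\Delta_k\times\bH^3$ to $\bH^3$ by sending $\Delta_k\times\{y\}$ to $\Delta(g_0y,\dots,g_ky)$, parameterized by iterated coning. Write $[g_0,\dots,g_k]Z$ for the image of $\Delta_k\times Z$. By convexity of the distance function, the map is $1$-Lipschitz in $y$. Therefore
\begin{gather}
\partial[g_0,\dots,g_k]Z=\sum_i(-1)^i[g_0,\dots,\widehat{g_i},\dots,g_k]Z+(-1)^k[g_0,\dots,g_k]\partial Z,\label{boundary}\\
\mass([g_0,\dots,g_k]Z)\le\int\vol_k\Delta(g_0y,\dots,g_ky)\,d\|Z\|(y),\label{mass}
\end{gather}
where $\|Z\|$ is the mass measure of $Z$.

\begin{prop}\label{homotopy}
$[\om_J]=[\om_{e_2}]$ in $\Hb^3_b(\g;\bR)$.
\end{prop}
\begin{proof}
We push the deep part of a $\rho_1$-straight simplex forward by $f$ and then project it onto the corresponding $\rho_2$-straight simplex. The tracks of the projections give a chain homotopy in the deep part of the end, and the main task is to bound its volume.

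\begin{step}Set up the two chain maps.\end{step}
Choose $V$ with piecewise geodesic boundary so that Lemma \ref{fellow} applies both to $V$ and to its $2$-neighborhood. For $\sigma\in\g^{k+1}$, put
\[D(\sigma)=\Delta(\sigma o_2),\qquad A(\sigma)=f_*\big(\Delta(\sigma o_1)\cap V\big),\]
and let $p_\sigma$ be the nearest point projection onto the convex set $D(\sigma)$. By Lemma \ref{fellow} and (F1), after enlarging $R$, the set $f(\Delta(\sigma o_1)\cap\overline V)$ lies within $R$ of $D(\sigma)$ whenever $\sigma$ is an edge or a triangle.

For chains that depend on a simplex, write $Z\doteq Z'$ if $Z-Z'$ is supported at depth at most some constant that does not depend on the simplex. The chain $\partial A(\sigma)-A(\partial\sigma)$ is supported in $f(\partial V)$, so $\partial A(\sigma)\doteq A(\partial\sigma)$. The operators used below move the relevant points by at most $R$, so they preserve this relation. Note that $A$ vanishes on vertices.

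\begin{step}For an edge $\ell=(a,b)$, show that $p_\ell A(\ell)\doteq D(\ell)$.\end{step}
Parameterize $D(\ell)$ by distance from $ao_2$, and put $g=p_\ell\circ f$. Then $|g(x)-d(ao_2,fx)|\le R$ for $x\in[ao_1,bo_1]\cap\overline V$. The chain $p_\ell A(\ell)$ is the sum of the oriented intervals from $g(x^-)$ to $g(x^+)$, taken over the components $(x^-,x^+)$ of $[ao_1,bo_1]\cap V$.

Let $y\in D(\ell)$ be very deep. Lemma \ref{fellow} for $f^{-1}$, together with (F1), gives an $x\in[ao_1,bo_1]$ such that $fx$ is within a bounded distance of $y$. This point lies in a component $(x^-,x^+)$. Since $\partial V$ has bounded depth, the distances $d(x,x^\pm)$ and $d(fx,fx^\pm)$ tend to infinity with the depth of $y$. By (F1), every $x'\in[ao_1,bo_1]\cap\overline V$ with $g(x')=y$ is within a bounded distance of $x$. So no other component contributes at $y$. From (\ref{order}) and the triangle inequality,
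\begin{align*}
d(ao_2,fx)-d(ao_2,fx^-)&\ge d(fx^-,fx)-R,\\
d(ao_2,fx^+)-d(ao_2,fx)&\ge d(fx,fx^+)-R.
\end{align*}
Thus $g(x^-)<y<g(x^+)$ once the depth of $y$ exceeds a uniform constant, and the multiplicity at $y$ is $1$.

\begin{step}Construct the homotopy.\end{step}
For an edge $\ell$, and for a triangle $\tau$ with $\partial\tau=\sum\pm\ell$, define
\[H(\ell)=[\id,p_\ell]A(\ell),\qquad H(\tau)=[\id,p_\tau]A(\tau)-\sum\pm[\id,p_\ell,p_\tau]A(\ell).\]
These are equivariant. By (\ref{boundary}),
\[\partial H(\tau)\doteq Y(\tau)-A(\tau)-H(\partial\tau),\quad\text{where}\quad Y(\tau)=p_\tau A(\tau)-\sum\pm[p_\ell,p_\tau]A(\ell).\]
By (\ref{boundary}) and Step 2, $\partial Y(\tau)\doteq\sum\pm p_\ell A(\ell)\doteq\partial D(\tau)$. The $2$-chain $Y(\tau)-D(\tau)$ is supported in $D(\tau)$, so it is given by a multiplicity function on a plane containing $D(\tau)$. This function is locally constant at large depth and vanishes outside $D(\tau)$. Every point of $D(\tau)$ is within $1$ of a side, so $Y(\tau)\doteq D(\tau)$. We conclude that
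\begin{equation}\label{chainhomotopy}
\partial H(\tau)+H(\partial\tau)\doteq D(\tau)-A(\tau).
\end{equation}

\begin{step}Bound the mass of $H(\tau)$.\end{step}
By (\ref{mass}), $[\id,p_\tau]A(\tau)$ has mass at most $\pi K^2R$. For a side $\ell$ of $\tau$, the chain $[\id,p_\ell,p_\tau]A(\ell)$ has mass at most
\begin{equation}\label{edgeterm}
\int d(p_\ell y,p_\tau y)\,d\|A(\ell)\|(y).
\end{equation}
Let $m\in D(\ell)$ be the projection of the opposite vertex of $D(\tau)$. For $y$ in the support of $A(\ell)$, put $t=d(p_\tau y,D(\ell))\le2R$ and $s=d(p_\ell p_\tau y,m)$. We have $\tanh t\le e^{-s}$. This is trivial if $s=0$. Otherwise $p_\tau y$ lies in a triangle with a right angle at $m$, one leg along $D(\ell)$, and two ideal vertices, and the hypotenuse of this triangle has equation $\tanh t=e^{-s}$. Since $s\ge d(p_\ell y,m)-R$, it follows that $t\le Ce^{-d(p_\ell y,m)}$.

The angle at $p_\tau y$ between $y$ and $p_\ell y$ is at least $\pi/2$, and $d(y,p_\ell y)\le d(y,p_\tau y)+t$. Hence
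\[d(p_\ell y,p_\tau y)^2\le d(y,p_\ell y)^2-d(y,p_\tau y)^2\le4Rt\le Ce^{-d(p_\ell y,m)}.\]
By (F1), the part of $A(\ell)$ that projects to a unit interval of $D(\ell)$ comes from a subsegment of $\Delta(\ell o_1)$ of bounded length, so it has bounded mass. Therefore (\ref{edgeterm}) is dominated by a fixed geometric series, and $\mass H(\tau)\le C$ for all $\tau$.

\begin{step}Integrate the volume form.\end{step}
For $\sigma\in\g^4$, consider the $3$-chain $Z=D(\sigma)-A(\sigma)-H(\partial\sigma)$. By (\ref{chainhomotopy}), $\partial Z\doteq0$. So there is an open product neighborhood $E'$ of $e_2$, independent of $\sigma$ and with $\widetilde E'\subset f(V)$, such that the multiplicity of $Z$ is locally constant on $\widetilde E'$. The components of $\widetilde E'$ are unbounded and $Z$ has compact support, so this multiplicity is zero.

Let $B(\tau)$ be the integral over $H(\tau)$ of $\one_{\widetilde E'}$ times the volume form. Then $B$ is invariant, it is bounded by Step 4, and
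\[\om_{\one_{E'}}-\om_{J\cdot\one_{f^{-1}E'}}=\delta B.\]
The proposition now follows from Lemma \ref{compact}.
\end{proof}

\subsection{Removing the Jacobian}
As in the Gromov--Thurston proof of Mostow rigidity, and in its extension by Soma \cite{Soma:volume}, the maximality of $v_3$ prevents $f$ from increasing volume on the whole. Lemma \ref{smear} expresses this with an error that is only a boundary term.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{homotopy}, $[\om_J]$ has the representative $\om_{\one_{E_2}}$, whose norm is at most $v_3$. Let $w\ge0$ be a test function supported in $E_1$. Lemma \ref{smear} with $\kappa=1$ gives
\[\int Jw\le\int w+C\|\nabla w\|_1.\]
Apply the same argument to $f^{-1}$ and the test function $w\circ f^{-1}$. After a change of variables, it gives $\int w\le\int Jw+C\|\nabla w\|_1$. Splitting into positive and negative parts, we obtain
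\[\Big|\int(J-1)w\Big|\le C\|\nabla w\|_1\]
for all test functions $w$ supported in $E_1$.

Let $\theta:M_{\rho_1}\to[0,1]$ be Lipschitz, supported in $E_1$, and equal to $1$ on a neighborhood of $e_1$. For an arbitrary test function $w$, Lemma \ref{compact} gives $\|\nabla(\theta w)\|_1\le C\|\nabla w\|_1$. So $(J-1)\theta$ satisfies the hypothesis of Lemma \ref{criterion}. It differs from $J-\one_{E_1}$ by a function with compact support. Hence $[\om_{e_1}]=[\om_J]=[\om_{e_2}]$.
\end{proof}

This completes the proof of Theorem \ref{main}. Corollary \ref{formula} follows by writing $[\om_\rho]=\sum_{e\in\cE(\g)}n_\rho(e)[\om_e]$. When $\g=\pi_1(S)$, each $j_e$ is induced by a homeomorphism $S_e\to S$, which has degree $1$ for a top end and degree $-1$ for a bottom end. So two ends are equivalent exactly when they have the same lamination in $\cEL(S)$, and Corollary \ref{surfaces} follows as well.

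\section{Dense and non-faithful representations}\label{dense}

Here the idea is to pull back to a free group on which the unwanted classes vanish, as in \cite{Farre:dense,NakanoSoma}. The next lemma produces such a free group for any finite number of representations at once. A representation is \emph{elementary} if it has a finite orbit in $\bH^3\cup\partial\bH^3$. Elementary representations, representations that preserve a plane, and Schottky representations all have bounded fundamental class zero.

\begin{lemma}\label{pingpong}
Let $\rho_1,\dots,\rho_n:G\to\G$ be non-elementary. Let $\cN$ be a set of sequences in $G$ that is closed under termwise products, passing to subsequences, and conjugation by elements of $G$. Suppose that for each $j$, some sequence in $\cN$ is unbounded under $\rho_j$. Then for any $g_1,\dots,g_m\in G$ there are sequences $(b_{i,k})_k$ and $(c_{i,k})_k$ in $\cN$ such that, for all large $k$ and all $j$, the elements $\rho_j(b_{i,k}g_ic_{i,k})$, $1\le i\le m$, freely generate a Schottky group.
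\end{lemma}
\begin{proof}
Say that a sequence $A_k\in\G$ has \emph{poles} $(a,r)$ if $A_ko\to a\in\partial\bH^3$ and $A_k^{-1}o\to r\in\partial\bH^3$. Then $A_k\to a$ locally uniformly away from $r$. Every unbounded sequence has a subsequence with poles. If two sequences have poles $(a,r)$ and $(a',r')$ with $r\ne a'$, then their product has poles $(a,r')$. Stabilizers of points of $\partial\bH^3$ have infinite index in $G$, and by B.~H.~Neumann's lemma $G$ is not a finite union of cosets of such subgroups. So any finite list of conditions of the form $\rho_j(s)p\ne q$ is satisfied by some $s\in G$.

We first find, by induction, a sequence $h\in\cN$ that has poles under every $\rho_j$. Suppose that $h$ has poles under $\rho_1,\dots,\rho_{j-1}$. If $h$ is unbounded under $\rho_j$, pass to a subsequence. Otherwise, take $h'\in\cN$ with poles under $\rho_j$, and arrange that under each $\rho_i$ it is bounded or has poles. Choose $s$ so that whenever $\rho_i(h)$ and $\rho_i(h')$ have poles $(a,r)$ and $(a',r')$, we have $\rho_i(s)a'\neq r$. Then $h\cdot sh's^{-1}$ tends to infinity under each of $\rho_1,\dots,\rho_j$, and a subsequence has poles under all of them.

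Let $(a_j,r_j)$ be the poles of $\rho_j(h)$. Put $b_i=s_ihs_i^{-1}$ and $c_i=t_iht_i^{-1}$. If $\rho_j(s_i)r_j\ne\rho_j(g_it_i)a_j$, then $\rho_j(b_ig_ic_i)$ has poles $(\rho_j(s_i)a_j,\rho_j(t_i)r_j)$. Choose $t_1,\dots,t_m,s_1,\dots,s_m$ in turn so that these inequalities hold and, for each $j$, the $2m$ poles are distinct. Ping-pong on small disjoint round disks about the poles finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
We may discard the elementary representations.

(i) Let $\cN$ be the set of sequences $h_k$ with $\rho_1(h_k)\to1$. We claim that for each $j\ge2$, one of them is unbounded under $\rho_j$. If not, $\rho_j(\rho_1^{-1}(U))$ is bounded for some neighborhood $U$ of the identity. Let $X$ be the closure of $(\rho_1,\rho_j)(G)$ in $\G\times\G$. The first projection $X\to\G$ is then proper with dense image, so it is onto. Its kernel is a compact subgroup of $\G$ normalized by $\rho_j(G)$. If the kernel were non-trivial, its fixed set would be a $\rho_j(G)$-invariant point or line, which is impossible. So $X$ is the graph of a non-trivial continuous endomorphism of $\G$. Such a map is conjugation by an element of $\Isom(\bH^3)$, contrary to hypothesis.

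For a suitable $m$ there is a non-empty open set of $m$-tuples in $\G$ that generate dense subgroups \cite{BG}. Choose $g_1,\dots,g_m$ whose images under $\rho_1$ form such a tuple, and apply Lemma \ref{pingpong} to $\rho_2,\dots,\rho_n$. For large $k$, the elements $b_{i,k}g_ic_{i,k}$ define a homomorphism $\psi:F_m\to G$ such that $\rho_1\psi$ is dense and $\rho_j\psi$ is Schottky for $j\ge2$. The class of a dense representation has pseudo-norm $v_3$ by \cite[Theorem 1.1]{Farre:dense}. Hence $\|\alpha\|_\infty\ge\|\psi^*\alpha\|_\infty=v_3|a_1|$.

(ii) Let $\cN$ be the set of all sequences in $N$. If $\ker\rho_j\ne N$, then $\rho_j(N)$ is a non-trivial normal subgroup of a non-elementary group, so it is unbounded. Apply Lemma \ref{pingpong} to these $\rho_j$ and to generators of $G$. We obtain $\psi:F_m\to G$ such that the induced map $\bar\psi:F_m\to G/N$ is onto and $\psi^*\alpha=\bar\psi^*\beta$, where $\beta\in\Hb^3_b(G/N;\bR)$ is the class on the right side of the inequality.

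Following Nakano and Soma \cite{NakanoSoma}, we now restrict to a co-amenable free subgroup. The group $G/N$ is isomorphic to a finitely generated Kleinian group. By Selberg's lemma, hyperbolization and Brooks' extension theorem \cite{Brooks}, it has a finite index subgroup that embeds in a lattice of $\G$. By virtual fibering \cite{Agol:Haken,Wise}, some finite index subgroup $Q\le G/N$ embeds in $\Pi\rtimes\mathbb Z$, with $\Pi$ the fundamental group of a surface. Then $F=Q\cap[\Pi,\Pi]$ is free, and it is normal in $Q$ with solvable quotient. Restriction from $G/N$ to $F$ therefore preserves the pseudo-norm \cite[\S8.6]{Monod}. Since $F$ is free, its inclusion in $G/N$ factors through $\bar\psi$. Hence
\[\|\alpha\|_\infty\ge\|\bar\psi^*\beta\|_\infty\ge\|\beta|_F\|_\infty=\|\beta\|_\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernels}]
If one of the representations is dense, then by Theorem \ref{others}(i) they are conjugate by an isometry. The isometry preserves orientation, since otherwise the two classes would be opposite and at distance $2v_3$.

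Suppose that neither is dense. A subgroup of $\G$ that is neither dense nor discrete is elementary or preserves a plane, so the image of $\rho$ is discrete. The bounded fundamental class of a finitely generated Kleinian group is zero or has pseudo-norm $v_3$. This is \cite[Theorem 1]{Soma:tame} in infinite covolume and the proportionality principle \cite{Thurston} in finite covolume; torsion is removed by passing to a subgroup of finite index. Theorem \ref{others}(ii) with $n=1$ now gives $\|[\om_\rho]\|_\infty=v_3$. Hence $[\om_{\rho'}]\ne0$, and the same conclusions hold for $\rho'$. If the kernels were different, one of them would not be contained in the other, and Theorem \ref{others}(ii) would give $\|[\om_\rho]-[\om_{\rho'}]\|_\infty\ge v_3$.
\end{proof}

\end{document}
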